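# Spirals and antispirals are joined by a logarithmic spiral in oscillatory reaction-diffusion media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition between spirals and antispirals is studied analytically in planar reaction-diffusion systems at a finite distance from the onset of oscillations. The known antispiral criterion $c_1+c_3>0$ is the leading term of an exact criterion $q<0$ for long waves, where $q$ is computed from the limit cycle and the diffusion constants. We prove that the wavelength of a rotating wave with a bounded core can diverge only at $q=0$, and that a nondegenerate logarithmic spiral there unfolds into sources on both sides. Their wavenumber is exponentially small, with different exponents for spirals and antispirals. Hagan's law is the special case of zero pitch. We prove the conclusions without further hypotheses near a primary supercritical Hopf bifurcation where $c_1+c_3$ vanishes, which covers the FitzHugh-Nagumo and Brusselator models. We also prove them for a robust class of media whose transition lies at any prescribed distance from onset.

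## I. Introduction

Oscillating chemical reactions support two kinds of rotating waves. In the familiar spirals of the Belousov-Zhabotinsky reaction [1] the crests leave the core. In the antispirals observed by Vanag and Epstein [2] they approach it. Both are modelled by reaction-diffusion (RD) systems

$$U_t=D\Delta U+F(U),\qquad x\in\mathbb R^2,\quad U\in\mathbb R^N .\tag{1}$$

Nicola, Brusch and Bär [3] argued that both patterns are sources. They reduced (1) near a Hopf bifurcation to the complex Ginzburg-Landau equation (CGLE)

$$A_t=A+(1+ic_1)\Delta A-(1-ic_3)|A|^2A\tag{2}$$

and predicted antispirals for $c_1+c_3>0$. In their simulations this prediction held only close to threshold. Further away, antispirals changed into spirals through a divergence of the wavelength, which (2) does not describe. Gong and Christini [4] had conjectured that antispirals are confined to the vicinity of onset.

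Several pieces of a general description are known. Long waves obey Kuramoto's phase equation [5], and the sign of their dispersion decides whether a given source emits outgoing or incoming crests [6]. Cao *et al.* [7] expressed this by comparing the wave and bulk frequencies. These arguments take the source as given.

The selected wavenumber is understood mainly for gauge-invariant equations. Spirals with a small twist $q$ were constructed in [8]. Hagan [9] formally derived the law $k\propto q^{-1}e^{-\pi/(2n|q|)}$ for $n$ arms. Aguareles, Baldomá and Seara [10] proved it for the CGLE and noted that their method extends to $\lambda$-$\omega$ systems. Cohen, Neu and Rosales [11] found logarithmic spirals in special $\lambda$-$\omega$ systems.

For general RD systems, Scheel [12] proved that spirals bifurcate at Hopf points. Sandstede and Scheel [13] proved the persistence of spirals with positive group velocity, a quantity that vanishes at the transition. Kollár and Scheel [14] obtained exponentially long waves for targets generated by inhomogeneities. To our knowledge, no earlier work follows a spiral through the transition in a system without gauge symmetry.

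We do this here. The transition is located exactly by the vanishing of a coefficient $q$, defined in (4) below. At $q=0$ the wave is a logarithmic spiral with some pitch $C$, and nearby

$$k=\frac{k_0}{q}\exp\left[-\frac{\pi/2+\operatorname{sgn}(q)\arctan(C/n)}{n|q|}\right](1+o(1)).\tag{3}$$

The core therefore affects the exponent of the divergence, although it does not affect its location.

Section II states and proves the general results. Section III applies them to three models, and Sec. IV summarises them.

## II. Nonlinear theory of the spiral-antispiral transition

### A. RD systems near a limit cycle

Let $D$ be positive and diagonal, let $F$ be smooth, and let both depend smoothly on parameters $\mu$. Let $p(\omega_0t)$ be a periodic solution of $\dot U=F(U)$, where $\omega_0>0$ and $p(\psi)$ has minimal period $2\pi$. Brackets denote the scalar product averaged over $\psi$. Put $L=F'(p)-\omega_0\partial_\psi$, choose $Z$ with $L^*Z=0$ and $\langle Z,p'\rangle=1$, and define

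$$\alpha=\langle Z,Dp'\rangle,\qquad q=\langle Z,Dp''\rangle/\alpha .\tag{4}$$

Then $\alpha$ and $\alpha q$ are the coefficients of the phase equation of [5]. We use the following assumption.

**(H)** At $\mu=\mu_0$ the Floquet multiplier $1$ of $p$ is simple, $\alpha>0$, and $L-\ell^2D$ has no periodic null vector for real $\ell\neq0$.

It holds for every linearly stable bulk oscillation with positive phase diffusion.

Fix $n\ge1$. A *rotating wave* is a bounded solution $U=W(r,n\theta+\omega t)$. We write $\delta=\omega-\omega_0$.

The wave is a *source* if $W(r,\psi)-p_k(\psi+\phi(r))\to0$ and $\phi'\to-k$ as $r\to\infty$, where $p_k(\omega t-kx_1)$ is a wave train with $v_{gr}=d\omega/dk>0$. Since $v_{ph}=\omega/k$, a source is a spiral for $k>0$ and an antispiral for $k<0$.

The wave is a *logarithmic spiral of pitch $C$* if $\delta=0$ and
$$W=p(\psi+C\ln r+\text{const})+O(r^{-2}).$$
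It is *nondegenerate* if every solution $\dot W(r,n\theta+\omega_0t)=O(\ln r)$ of the linearised equation is a multiple of $W_\psi$.

**Result 1.** *Assume (H) and $q(\mu_0)\ne0$. There is $d_0>0$, and for each $R\geq1$ there is $c_R>0$, with the following property. Suppose that $|\mu-\mu_0|+|\delta|<d_0$ and that, for every $r\ge R$, the profile $W(r,\cdot)$ is uniformly within $d_0$ of a shift of $p$. Then*
$$\operatorname{sgn}(q)\,(\omega-\omega_0)\ge c_R .$$
*If the wave is a source, it is an antispiral exactly when $q<0$, and its wavelength is bounded in terms of $R$.*

**Result 2.** *Assume (H) and that a nondegenerate logarithmic spiral exists at $\mu_0$. Then $q(\mu_0)=0$, and the wave continues to all $\mu$ near $\mu_0$ as follows.*

*(a) For $q=0$ it is a logarithmic spiral whose pitch depends continuously on $\mu$.*

*(b) For $q\ne0$ it is a source: a spiral if $q>0$ and an antispiral if $q<0$.*

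*(c) Along a smooth path that crosses $q=0$ transversally at a point with pitch $C$, Eq. (3) holds with the same constant $k_0>0$ on both sides.*

Below, $M$ and $c$ denote positive constants independent of $\mu$.

### B. An exact phase equation

Let $X$ be the Sobolev space $H^1$ of periodic functions of $\psi$, and let $T_a$ be the shift by $a$. The $X$-valued function $u(x)=T_{n\theta}W(r)$ solves

$$D\Delta u-Bu+G(u)=0,\qquad B=1+\omega\partial_\psi,\quad G(u)=u+F(u).\tag{5}$$

Write $u=T_\Phi V(r)$ with $\Phi=n\theta+\phi(r)$ and $V=p+w$. With $\kappa=\phi'$ and $m^2=\kappa^2+n^2/r^2$, this gives

$$D\left[\Delta V+2\kappa V_{r\psi}+(\kappa'+\kappa/r)V_\psi+m^2V_{\psi\psi}\right]-\delta V_\psi+Lw+Q(w)=0,\tag{6}$$

where $Q(w)=F(p+w)-F(p)-F'(p)w$. Introduce

$$Y=Z/\alpha,\qquad \sigma=\langle Y,Dw\rangle,\qquad \tau=\langle Y,DV_\psi\rangle,\qquad s=\tau^2\kappa .$$

The variable $rs$ generalises the phase flux used for $\lambda$-$\omega$ systems [8,9]. We have $2\kappa\tau'+\tau(\kappa'+\kappa/r)=(s'+s/r)/\tau$. Hence the pairing of $Y$ with the left side of (6) equals

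$$\Delta\sigma+\tau^{-1}\left[s'+s/r+q(s^2+n^2/r^2)-\delta/\alpha-h\right],\tag{7}$$

where

$$h=q\Big(s^2+\frac{n^2}{r^2}\Big)-\frac\delta\alpha-\tau\left[m^2\langle Y,DV_{\psi\psi}\rangle-\delta\langle Y,V_\psi\rangle+\langle Y,Q(w)\rangle\right].$$

All $\psi$-derivatives can be moved onto $Y$. Thus $h$ is smooth for small $w\in X$, contains no radial derivative, and satisfies

$$|h|\le M\|w\|\,(\|w\|+m^2+|\delta|).\tag{8}$$

In the gauge $\sigma=0$ every solution therefore obeys

$$s'+s/r+q(s^2+n^2/r^2)=\delta/\alpha+h.\tag{9}$$

*Linear operators.* The inverse of $B-D\Delta$ is convolution with a radial kernel $H(x)$. On the mode $e^{ij\psi}$ of component $l$ it equals $K_0(\sqrt{(1+ij\omega)/D_l}\,|x|)/(2\pi D_l)$. Taking the supremum over $j$ shows that $\nabla H$ is integrable and that

$$\int e^{c|x|}\,|x|^\beta\,\big\||\partial_\psi|^\beta H(x)\big\|\,dx\le M,\qquad \beta=0,1,\tfrac32 .\tag{10}$$

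Derivatives of $H$ in $\omega$ and $D$ obey the same bound. In the shifted frame this inverse is

$$(\mathcal H_\Phi f)(|x|)=\int H(x-x')\,T_{\Phi(x')-\Phi(x)}f(|x'|)\,dx' .$$

Let $\Pi w=\sigma Dp'$, and let $\mathcal S$ be convolution with $H\,(G'(p)-\Pi)$ at $\delta=0$. The Fourier symbol of $1-\mathcal S$ is
$$1-\hat{\mathcal S}=(B+\ell^2D)^{-1}(\ell^2D-L+\Pi),$$
which is the identity plus a compact operator. Pairing a null vector with $Y$ gives $(1+\ell^2)\sigma=0$. By (H) the null vector then vanishes, so the symbol is invertible for all real $\ell$.

The inverse symbol is analytic in a strip and equals $1+\hat{\mathcal S}+O(|\ell|^{-4})$. Hence the kernels of $(1-\mathcal S)^{-1}-1$ and of $(\Pi-L-D\Delta)^{-1}$ are $O\big((1+|\ln|x||)\,e^{-c|x|}\big)$.

*Wave trains.* For $\Phi=-kx_1$, the implicit function theorem solves $V=\mathcal H_\Phi[G(V)-\Pi w]$ with $w=O(k^2+|\delta|)$, $w_k=O(k)$ and $w_\delta=O(1)$. By (7), the solution is a wave train precisely when $qs^2=\delta/\alpha+h$, with the terms in $1/r$ omitted. This recovers the classical long-wave branch [15], with

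$$\delta=\alpha qk^2+O(k^4),\qquad v_{gr}=2\alpha qk+O(k^3).\tag{11}$$

### C. Spirals and antispirals for $q\ne0$

We now prove Result 1. Interior parabolic estimates bound all derivatives of $W$ for $r\ge R+1$. The implicit function theorem gives a phase $\phi$ with $\sigma=0$.

Let $\bar w(r)=O(d_0)$ be the maximum of $|w|$ over $|r'-r|\le1$ and all $\psi$. By interpolation, the derivatives of $w$ up to third order are $O(\bar w^{3/4})$. Since $p'$ and $p''$ are orthogonal, (6) gives $m^2=O(d_0^{3/4})$.

Pairing (6) with $Y$ gives $\kappa'+\kappa/r=O(m^2+|\delta|+\bar w^{3/2})$. Equation (6) then gives the same bound for $\|(\Pi-L-D\Delta)w\|$. We cut $w$ off near $r=R+3$, apply the inverse operator, and integrate its kernel over circles:

$$\bar w(r)\le M\int_{R+2}^\infty e^{-c|r-r'|}\,(m^2+|\delta|+\bar w^{3/2})\,dr'+Me^{-c(r-R)} .$$

For $0<a\le c/4$ put $I[f]=\int_{R+2}^\infty f\,e^{-2ar}r\,dr$. The term $\bar w^{3/2}$ can be absorbed, so $I[\bar w]\le M\,I[m^2+|\delta|]+M_R$. By (8),
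$$I[|h|]\le Md_0^{1/2}\,I[m^2+|\delta|]+M_R .$$
Here $M$ is independent of $R$, and both constants are independent of $a$.

Now apply $\operatorname{sgn}(q)\,I$ to (9). Integration by parts turns $I[s'+s/r]$ into $2aI[s]$ plus a bounded term. We use $2a|s|\le|q|s^2/4+4a^2/|q|$ and $a^2I[1]\le1/4$. For small $d_0$ the terms in $s^2$ can be dropped, leaving

$$\tfrac12|q|\,I[n^2/r^2]-M_R\le\left(\operatorname{sgn}(q)\,\delta/\alpha+Md_0^{1/2}|\delta|\right)I[1].$$

The left side diverges logarithmically as $a\to0$. Fix $a$ so that it exceeds $1$. If $Md_0^{1/2}<1/(2\alpha)$, it follows that $\operatorname{sgn}(q)\delta\ge c_R$. The statements about sources follow from (11).

### D. The passage through $q=0$

We next prove Result 2.

**The starting point.** Let the given logarithmic spiral have pitch $C_0$. The function $T_{n\theta+C_0\ln r}\,p$ solves (5) up to $O(r^{-2})$, so parabolic estimates extend the assumed decay to derivatives. In the gauge $\sigma=0$ we obtain $w=O(r^{-2})$ and $s=C_0/r+O(r^{-2})$. Equation (9) gives
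$$(rs)'=-q(C_0^2+n^2)/r+O(r^{-2}).$$
Since $rs$ is bounded, $q(\mu_0)=0$.

Fix $R$ so large that $w$ is small for $r\ge R$. Shift $\psi$ so that $\phi(R)=0$, and set $\phi=0$ for $r<R$.

**The outer solution.** For $h=0$, Eq. (9) is solved by the Cole-Hopf transformation, as in [5,9]. We keep the pitch $C\approx C_0$ as an unknown. For $q\ne0$ put
$$\nu=n|q|,\qquad \Theta=\pi/2+\operatorname{sgn}(q)\arctan(C/n),$$
and define $\gamma$ by $\nu\ln(2/\gamma)+\arg\Gamma(1+i\nu)=\Theta$. Then

$$\Psi=K_{i\nu}(\gamma r),\qquad s_*=\frac{\Psi'}{q\Psi},\qquad \delta=\frac{\alpha\gamma^2}{q}\tag{12}$$

solve (9) with $h=0$, and $s_*\to-\gamma/q$ at infinity. For $q=0$ we set $\gamma=\delta=0$, $\Psi=1$ and $s_*=C/r$.

Let $\gamma_0$ be the value of $\gamma$ at $C=C_0$. Define a weight and an integral operator by

$$\rho(r)=\frac1{1+r}+\gamma_0,\qquad (\mathcal If)(r)=\frac1{r\Psi(r)^2}\int_r^\infty r'\,\Psi(r')^2f(r')\,dr' .$$

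We claim that, for $r\ge1$ and small $|q|$ and $|C-C_0|$,

$$|s_*|\le M\rho^{0.9},\qquad |s_*'|+|\delta|\le M\rho^{1.9},\qquad |\mathcal If|\le M\rho^{1.9}\ \text{ if }|f|\le\rho^3,\tag{13}$$

and that two derivatives in $C$ obey the same bounds.

This is immediate for $q=0$. Otherwise put $z=\gamma r$ and $y=-zK_{i\nu}'/K_{i\nu}$. Then
$$s_*=-\frac{y}{qr},\qquad zy'=y^2+\nu^2-z^2,\qquad \partial_C=-\frac{\Theta_C}{\nu}\,z\partial_z .$$
For $z$ below a small fixed $z_0$, the power series of $I_{\pm i\nu}$ gives the differentiable expansion

$$\Psi=\text{const}\cdot[1+O(z^2)]\,\cos\!\big[\arctan(C/n)-nq\ln r+O(\nu z^2)\big].\tag{14}$$

The cosine is the sine of an angle that decreases with $r$ and lies in $[\nu,\pi-c]$. For $z\ge z_0$, we have $K_{i\nu}/K_0\to1$ uniformly as $\nu\to0$, and $y-z$ is bounded together with its derivatives under $z\partial_z$. Thus $\Psi>0$, and $\Psi(r')/\Psi(r)\le Me^{-\gamma(r'-r)}$ for $r'\ge r$.

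For $r\le\gamma^{-1/2}$, Eq. (14) and the equation for $y$ give $(z\partial_z)^jy=O(\nu^{j+1})$. So $rs_*$, $r^2s_*'$ and their $C$-derivatives are bounded.

For larger $r$ we have $(z\partial_z)^jy=O(1+z)$. The same bounds then hold with $1/r+\gamma$ in place of $1/r$, up to powers of $1/\nu$. In this range $1/\nu=O(|\ln\rho|)$. Moreover, $\ln\gamma/\ln\gamma_0$ is arbitrarily close to $1$. The loss of $0.1$ in the exponents of (13) absorbs both effects.

Finally, the bound on $\Psi(r')/\Psi(r)$ gives
$$|\mathcal If|\le M\big[r^{-2}+\gamma_0^3/\gamma+\gamma_0^3/(r\gamma^2)\big].$$
Differentiating this ratio in $C$ produces the factor $\nu^{-1}\Theta_C[y(\gamma r')-y(\gamma r)]$. It is bounded for $r'\le\gamma^{-1/2}$ and is $O(\nu^{-1}[1+\gamma(r'-r)])$ otherwise, so it is absorbed in the same way. The second derivative is treated likewise. This proves (13).

**A fixed-point problem.** For $r>R$ set $s=s_*+\xi$ and $\kappa=s/\tau^2$. For $r<R$ set $\kappa=0$. Let $\chi$ be the indicator of $r>R$, and take $\delta$ from (12). We solve

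$$w=\mathcal H_\Phi\big[G(p+w)-\chi\Pi w\big]-p,\qquad \xi=\mathcal I(q\xi^2-h),\qquad C=C+\sigma(R).\tag{15}$$

The second equation implies (9). The first says that the left side of (6) equals $\chi\Pi w$. It also makes $u$ continuously differentiable, so that $\tau$ and $\kappa$ are $C^1$ for $r>R$.

By (7), $\Delta\sigma=\sigma$ for $r>R$. Since $\sigma$ is bounded and $\sigma(R)=0$, it vanishes there. The artificial term $\chi\Pi w$ therefore disappears, and every solution of (15) is an exact rotating wave.

We use the variables $\mathbf v=(w/\rho^{3/2},\,\xi/\rho^{7/4},\,C)$. The first two entries are continuous functions with limits at infinity, measured in the supremum norm. This space does not depend on $\mu$. Write (15) as $\mathbf v=\mathcal T_\mu(\mathbf v)$. The logarithmic spiral is a fixed point $\mathbf v_0$ of $\mathcal T_{\mu_0}$, and we work in a small ball around it.

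**Estimates.** Since $|\rho'|\le\rho/(1+r)$, exponentially decaying kernels preserve bounds by powers of $\rho$. From (8) and (13) we have $h=O(\rho^3)$ and $\kappa=s_*+O(\rho^{7/4})$. The second right side in (15) is thus $O(\rho^{1.9})$. The first equals

$$\mathcal Sw+\big[\mathcal H_\Phi G(p)-p\big]+\big[\mathcal H_\Phi(G'(p)-\Pi)w-\mathcal Sw\big]+\mathcal H_\Phi\big[Q(w)+(1-\chi)\Pi w\big].\tag{16}$$

Only large $r$ needs attention, and the region $|x'-x|>r/2$ contributes exponentially small terms. In the remaining region,

$$\Phi(x')-\Phi(x)=\mathbf b\cdot(x'-x)+O\big(\rho^{7/4}(|x'-x|+|x'-x|^2)\big),$$

where $\mathbf b$ has polar components $(s_*,n/r)$. By (10), the last two terms of (16) are $O(\rho^{2.4})$.

In the first bracket we Taylor-expand the shift of the smooth function $G(p)$. The zeroth order gives $B^{-1}G(p)-p=O(\delta)$. The term linear in $\mathbf b$ integrates to zero because $H$ is radial. The rest is $O(\rho^{7/4})$.

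In the normalised variables, the first two components of $\mathcal T_\mu$ are therefore

$$\big(\rho^{-3/2}\mathcal Sw,\ 0\big)+O(\rho^{1/10}).\tag{17}$$

The map preserves the existence of limits at infinity. This follows from dominated convergence if $q\ne0$ and from (17) if $q=0$.

A variation $\dot\kappa$ changes $\Phi(x')-\Phi(x)$ by at most $|x'-x|\max|\dot\kappa|$, with the maximum taken over the intermediate radii. Equation (10) with $\beta=1$ and $\beta=3/2$ then shows that $\mathcal T_\mu$ has a Hölder continuous derivative $\mathcal T_\mu'$, uniformly in $\mu$. By (13), the derivative of the remainder in (17) is also $O(\rho^{1/10})$.

It follows that $\mathcal T_\mu\to\mathcal T_{\mu_1}$ in $C^1$ whenever $\mu\to\mu_1$ and $q(\mu_1)=0$. At large $r$, the remainder in (17) is uniformly small, and the weight ratios in the normalised kernel of $\mathcal S$ tend to $1$ uniformly in $\mu$. On bounded intervals, all coefficients converge by (14), and distant radii contribute uniformly little.

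**Invertibility.** At $\mu_0$, the operator $1-\mathcal T'(\mathbf v_0)$ differs from the invertible operator $\operatorname{diag}(1-\mathcal S,1,1)$ by a compact one. Indeed, the difference decays at infinity by (17). On bounded intervals, (10) lets us approximate it in norm by operators with smooth kernels and finitely many Fourier modes. It therefore suffices to prove injectivity.

Let $(\dot w,\dot\xi,\dot C)$ be a null vector. The linearisation of (7) gives $\dot\sigma=0$ for $r\ge R$, as before. Hence $T_\Phi(\dot w+\dot\phi V_\psi)$ solves the linearised RD system, and it is $O(\ln r)$.

Nondegeneracy gives $\dot w=(a-\dot\phi)V_\psi$ for a constant $a$. Since $\dot\sigma=0$ and $\tau\ne0$, we get $\dot\phi=a$ for $r\ge R$. But $\dot\phi(R)=0$, so $a=0$ and $\dot\phi=\dot w=0$. Finally $\dot C/r+\dot\xi=0$, which forces $\dot C=\dot\xi=0$.

The contraction principle now gives a fixed point $\mathbf v(\mu)$ for all $\mu$ near $\mu_0$. It is unique in a small ball and continuous at every point with $q=0$.

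**The far field.** If $q=0$, then $h=O(r^{-3})$ gives $\xi=O(r^{-2})$. The remainder in (16) is then $O(r^{-2})$, and so is $w$. This improves $\xi$ to $O(r^{-3})$ and proves (a).

If $q\ne0$, the limits of $w$ and $\kappa$ define a wave train on the branch (11). As $\gamma_0^{3/2}\ll\gamma$,

$$k=\frac\gamma q\,(1+o(1)),\qquad v_{gr}=2\alpha\gamma\,(1+o(1))>0 .\tag{18}$$

This proves (b).

**The wavenumber law.** Parametrise the path in (c) by $q$. Let $\mathbf v_1$ be the fixed point at $q=0$, and put $r_q=|q|^{-20}$. For $r\ge r_q$, the function components of both $\mathbf v_1$ and $\mathcal T_q(\mathbf v_1)$ are $O(q^2)$ by (17).

For $r\le r_q$, truncating all integrals at radius $r_q^2$ costs $O(q^2)$. With exponentially small errors we may then set $\gamma_0=\delta=0$, replace $\Psi$ by the cosine in (14), and replace $rs_*$ by
$$n\tan\big[\arctan(C/n)-nq\ln r\big].$$
These expressions are smooth through $q=0$. Their first two $q$-derivatives add only factors $(1+\ln r)^2$, which the gain in (17) absorbs.

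Hence $\mathcal T_q(\mathbf v_1)=\mathbf v_1+q\mathbf r+o(q)$, with $\mathbf r$ independent of the sign of $q$. The pitch variable of the fixed point therefore equals $C+C'q+o(q)$ for a single constant $C'$. Inserting this into the definition of $\gamma$ and using (18) gives (3), with

$$k_0=2\exp\!\big[-\gamma_E-C'/(n^2+C^2)\big],$$

where $\gamma_E$ is Euler's constant. This completes the proof of Result 2.

### E. RD systems near the onset of oscillations

Near onset the logarithmic spiral need not be assumed. Let $\mu=(\epsilon,\zeta)$. Suppose that the equilibrium $U=0$ has a nondegenerate supercritical Hopf bifurcation at $\epsilon=0$, with frequency $\Omega>0$. Suppose also that its amplitude equation has the form (2), with coefficients $c_1(\zeta)$ and $c_3(\zeta)$.

**Result 3.** *Suppose that at $(0,\zeta_0)$ we have $c_1+c_3=0$, and that $F'(0)-\ell^2D$ has no eigenvalue on the imaginary axis except the simple pair $\pm i\Omega$ at $\ell=0$. Then there is $\epsilon_1>0$ such that (a)–(c) hold throughout $0<\epsilon<\epsilon_1$, $|\zeta-\zeta_0|<\epsilon_1$. The pitch tends to $0$ as $\mu\to(0,\zeta_0)$, and*

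$$q=-\frac{c_1+c_3}{1-c_1c_3}+O(\epsilon).\tag{19}$$

To prove this, put $\eta=\sqrt\epsilon$, measure lengths in units of $1/\eta$, and write $\omega=\omega_0+\eta^2\delta$. Decompose
$$D^{-1}(F(u)-\omega u_\psi)=-B_su+\mathcal N(u).$$
Here $B_s=D^{-1}(\omega\partial_\psi-F'(0))$, evaluated at $\eta=0$ on the modes $j=\pm1$. Thus $\mathcal N=\eta^2\mathcal N_1u+\mathcal N_2(u,u)+O(u^3)$ with bounded $\mathcal N_1$.

The kernel of $B_s$ consists of the critical modes. Its zero eigenvalue is semisimple because the diffusion coefficient of the amplitude equation is nonzero. Let $P$ be the spectral projection, and identify its range and kernel for different $\zeta$ by smoothly varying bases. With $u=\eta u_c+\eta^2u_s$, $Pu_c=u_c$ and $Pu_s=0$, we obtain

$$\Delta u_c+\eta^{-3}P\mathcal N=0,\qquad \eta^2\Delta u_s-B_su_s+\eta^{-2}(1-P)\mathcal N=0.\tag{20}$$

The nonlinearities are smooth at $\eta=0$ because $P\mathcal N_2(u_c,u_c)=0$.

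System (20) has the form (5), with $D$ replaced by $E=\operatorname{diag}(1,\eta^2)$ and with $B=\operatorname{diag}(1,B_s)$. The frequency shift enters as $-\delta Ju_\psi$ with a bounded operator $J$. This only changes $\langle Y,V_\psi\rangle$ to $\langle Y,JV_\psi\rangle$ in $h$.

By the implicit function theorem, $p$ and the adjoint null vector $Y$, normalised by $\langle Y,Ep'\rangle=1$, are smooth up to $\eta=0$. The value $q=\langle Y,Ep''\rangle$ is unaffected by these linear transformations.

At $\eta=0$ we have $u_s=B_s^{-1}\mathcal N_2(u_c,u_c)$. Inserting this in the first equation is the usual derivation of the CGLE. After constant rescalings it yields

$$\Delta A+\frac{1-ic_3}{1+ic_1}\,(1-|A|^2)A=\frac{i\delta}{1+ic_1}\,A .$$

For this equation $\alpha=1-c_1c_3$ and $q=-(c_1+c_3)/\alpha$. The limit cycle, and hence $q$, is unchanged under $\eta\to-\eta$, which gives (19).

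At $\zeta_0$ and $\delta=0$ we obtain the real Ginzburg-Landau equation. It has a vortex $A=f(r)e^{in\theta}$ with $f>0$ for $r>0$, $f\sim\text{const}\cdot r^n$ at the origin, and $f=1-n^2/(2r^2)+O(r^{-4})$ at infinity (see [10], Sec. 2). This is a logarithmic spiral of zero pitch.

The vortex is nondegenerate. A regular perturbation $(g_1+ig_2)fe^{in\theta}$ satisfies

$$(rf^2g_1')'=2rf^4g_1,\qquad (rf^2g_2')'=0.\tag{21}$$

So $g_2$ is constant, and a nonzero $g_1$ grows at least like $r^2$.

Let $\mathcal T_0$ be the map (15) at $(\eta,\zeta)=(0,\zeta_0)$. Eliminating $w_s$ reduces it to the map for the CGLE. By Sec. II D, $1-\mathcal T_0'$ is therefore invertible at the vortex $\mathbf v_0$.

It remains to take $\eta>0$. The Fourier blocks of $B_s$ on the range of $1-P$, divided by $1+|j|$, lie in a compact set of matrices with spectrum off $(-\infty,0]$. By Cauchy's formula, the kernel $H_s$ of $(B_s-\Delta)^{-1}$ obeys (10). The kernel needed in (20) is $\eta^{-2}H_s(x/\eta)$. It obeys (10) uniformly, with a factor $\eta^\beta$. Hence (8), (11), (17) and the Hölder bound on $\mathcal T'$ are uniform in $\eta$.

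This kernel tends to $B_s^{-1}$ times a delta function, but not in operator norm. If we replace it by $B_s^{-1}$, the $C^1$ convergence of Sec. II D applies unchanged. At $\mathbf v_0$ the error of this replacement tends to zero, by continuity on bounded intervals and by (17) at large $r$. The error in the derivative also tends to zero, except for one bounded block,

$$\mathcal E:\ \dot w_c\ \longmapsto\ \dot w_s=2\,(\mathcal H^s_\Phi-B_s^{-1})\,\mathcal N_2(V_c,\dot w_c),$$

where $\mathcal H_\Phi^s$ is the noncritical part of $\mathcal H_\Phi$.

Clearly $\mathcal E^2=0$. Moreover, $\mathcal E$ tends to zero uniformly on bounded equicontinuous sets of normalised $\dot w_c$. The origin causes no difficulty because $V_c(0)=0$. The critical component of $\mathcal T_0'$ is a convolution plus a compact operator, so it maps the unit ball into such a set. Thus $\|\mathcal E\mathcal T_0'\|\to0$, and

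$$1-\mathcal T_\mu'(\mathbf v_0)=(1-\mathcal E)(1-\mathcal T_0')+o(1).$$

Since $(1-\mathcal E)^{-1}=1+\mathcal E$, the inverse is uniformly bounded. The contraction principle gives a fixed point tending to $\mathbf v_0$. For $\eta>0$ the kernels depend smoothly on the parameters, so (a)–(c) follow as in Sec. II D.

## III. Reaction-diffusion models

In the first two models $D=\operatorname{diag}(1,d)$ with $d>0$, and we take $c_1$ and $c_3$ from [3]. At the Hopf point the trace of $F'-\ell^2D$ is negative for $\ell\ne0$. Its determinant is positive whenever the Hopf instability precedes the Turing instability. The spectral condition of Result 3 therefore holds throughout that region.

### A. FitzHugh-Nagumo model

Let $F=(u-u^3/3-v,\ \varepsilon(u-v/2+\beta_0))$, with fixed point $(u_0,v_0)$ and $u_0^2<1$. Then $\Omega^2=1-u_0^4$ and

$$c_1+c_3=\frac{2}{3(1-u_0^2)\Omega}\left[\frac{3d}{1+d}(1-u_0^2)^2-4u_0^2\right].$$

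The bracket has a nonzero derivative in $d$. From each of its zeros in the Hopf region, a transition surface $q=0$ therefore extends into the oscillatory regime. It carries logarithmic spirals and separates spirals from antispirals, and (3) holds across it. For $d=1$ one such zero is $u_0^2=(7-2\sqrt{10})/3$.

### B. Brusselator model

Let $F=(a-(b+1)u+u^2v,\ bu-u^2v)$. Then $c_1+c_3$ vanishes when

$$\frac{d-1}{d+1}=\frac{4a^4-7a^2+4}{3a^2(2+a^2)},$$

and its derivative in $d$ is again nonzero. The same conclusions hold wherever $1+a^2<(1+a/\sqrt d)^2$. An example is $a=1$, $d=5/4$.

### C. An asymmetric transition far from onset

Fix any $\epsilon_*>0$ and $\Omega>0$. For complex $U$ consider

$$U_t=\Delta U+(\epsilon-|U|^2)U+i\big[\Omega+b\,(2\epsilon_*|U|^2-|U|^4)\big]U.\tag{22}$$

For $b>0$ we have $c_1+c_3=2b\epsilon_*>0$, so the CGLE predicts antispirals. The exact wave trains, with $|U|^2=\epsilon-k^2$, give $\alpha=1$ and
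$$q=2b(\epsilon-\epsilon_*).$$

We apply Result 2 at $(\epsilon,b)=(\epsilon_*,0)$. There (22) is the real Ginzburg-Landau equation in a frame rotating with frequency $\Omega$. Assumption (H) holds, and the vortex is a logarithmic spiral.

To check nondegeneracy, expand a perturbation in this frame in temporal harmonics $v_j$. They satisfy $\mathcal Lv_j=ij\Omega v_j$, where $\mathcal L$ is the Laplacian plus a bounded real symmetric matrix. Test this equation with $e^{-2ar}\bar v_j$. The real part bounds $\|e^{-ar}\nabla v_j\|_2$ by $M_j\|e^{-ar}v_j\|_2$. The imaginary part then gives
$$|j|\Omega\,\|e^{-ar}v_j\|_2^2\le2aM_j\,\|e^{-ar}v_j\|_2^2 .$$
For small $a$ this forces $v_j=0$ if $j\ne0$. The case $j=0$ is (21).

For small $b>0$ the medium therefore has antispirals just below $\epsilon_*$ and spirals just above it, however large $\epsilon_*$ is.

The map (15) preserves profiles proportional to $e^{i\psi}$. By uniqueness, the wave at $\epsilon_*$ has the form $f(r)e^{i(\psi+\phi(r))}$, as in [11]. Its phase obeys $(rf^2\phi')'=b\,rf^2(\epsilon_*-f^2)^2$, so

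$$C=\frac b{\epsilon_*}\int_0^\infty rf^2(\epsilon_*-f^2)^2\,dr>0 .$$

By (3), Hagan's exponent $\pi/2$ is incorrect on both sides of this transition. The wavelength diverges exponentially faster for spirals than for antispirals.

Result 2 allows any smooth perturbation of $D$ and $F$ to be included in $\mu$. The transversal crossing and the inequality $C>0$ thus persist when the gauge symmetry of (22) is slightly broken.

## IV. Summary

For long waves, antispirals are characterised by $\langle Z,Dp''\rangle<0$ at any distance from onset. The condition $c_1+c_3>0$ is the Hopf limit of this inequality. A wave whose core stays bounded can reach infinite wavelength only on the surface $q=0$, which is determined by the limit cycle and the diffusion constants alone.

A nondegenerate logarithmic spiral on that surface connects spirals to antispirals, and their wavenumbers obey (3). The two limits of $n|q|\ln(1/|k|)$ are $\pi/2\pm\arctan(C/n)$. Their difference measures the pitch of the logarithmic spiral, while their sum is $\pi$ for every such medium.

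We have not treated the stability of these waves. Far from onset, Result 2 assumes a nondegenerate logarithmic spiral. We have verified this for the media of Sec. III C, but for the FitzHugh-Nagumo and Brusselator models our existence results cover only a neighbourhood of threshold. Result 1 requires no such hypothesis.
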